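\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SW}{\text{SW}}
\newcommand{\DI}{\text{DI}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}

\allowdisplaybreaks

\title{\bf Strategic Swaps Lead to Segregation in Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a swap Schelling game, agents of two types occupy the nodes of a graph, and two agents trade places if both gain. Such a game can have both integrated and segregated equilibria. We ask which ones the agents reach when they start from a random assignment and meet in random pairs. We prove that they reach almost total segregation, with a $1-o(1)$ fraction of the edges joining agents of the same type. This holds on every regular graph of large degree that can be cut, by deleting few edges, into many districts of size proportional to the degree. In particular, it holds on grids with large neighborhoods and periodic boundary, in every dimension. The two types may have any fixed proportions, and the tolerance threshold may be any constant above the share of the majority, which is best possible. For example, if the types are equally numerous and every agent is content with $51\%$ of like neighbors, then on the grid almost every agent ends up with no neighbor of the other type.
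\end{abstract}

\section{Introduction}
\citet{S69,S71} argued that a mixed city can become segregated through the uncoordinated moves of its residents, even if none of them wants this outcome. He scattered agents of two types at random on a line or a grid, and let an agent relocate whenever the fraction of like agents around her was below a threshold $\tau$. In his experiments, the final neighborhoods were far more homogeneous than the agents required.

This observation has been hard to prove. When agents exchange places, so that the population is fixed, the published analyses of the final state of the noiseless process that we know of concern the ring \citep{BIKK12,BEL14,BEL15}. The results for two and more dimensions replace moves by flips, in which a discontent agent changes her type \citep{BEL16,IKLZ17,OF18,HS20}.

A more recent literature treats the residents as players. In the swap games of \citet{CLM18} and \citet{AEGV19}, the city is a graph, and two agents exchange places only if both strictly benefit. \citet{AEGV19} showed that equilibria need not exist. They also bounded the social welfare and the degree of integration of the best and worst equilibria, the latter being the number of agents with a neighbor of another type. On regular graphs, every sequence of swaps ends in an equilibrium \citep{CLM18,E19}.

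These results leave Schelling's own question open, because the equilibria of a single game can be very different. A grid may have one equilibrium in which every neighborhood is evenly mixed, and another in which almost no neighborhood is mixed. To decide whether strategic behavior causes segregation, one has to find out which equilibrium is reached from a mixed start. The simulations of \citet{CLM18} show substantial segregation, but to our knowledge there has been no proof for these games beyond the ring.

\subsection{Our Contribution}
We answer this question for a wide class of topologies. Consider a $\Delta$-regular graph on $n$ nodes, on which $\rho n$ red and $(1-\rho)n$ blue agents are placed uniformly at random. Random pairs of agents meet, and they swap if both gain. As is usual in the analysis of Schelling's process, neighborhoods are large and the city is much larger than a neighborhood. We let $\Delta$ and $n/\Delta$ grow, at arbitrary rates.

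Our main result (Theorem~\ref{thm:main}) assumes only that the graph can be divided into districts of size $O(\Delta)$ with few edges between them. It states that if $\tau$ exceeds $\max\{\rho,1-\rho\}$ by a constant, then after $O(n)$ meetings, and forever after, almost all edges are monochromatic. This covers the utility function of \citet{AEGV19}, which is the case $\tau=1$. In particular, the equilibrium that is reached has almost optimal social welfare. The condition on $\tau$ is sharp: below the share of the majority, typically nobody moves unless $n$ is exponential in $\Delta$ (Theorem~\ref{thm:below}). The condition on the graph holds for all topologies of subexponential growth (Theorem~\ref{thm:growth}).

For toroidal grids of any dimension with neighborhood radius $w$, we obtain more. Almost every agent ends up in a monochromatic region that is much wider than $w$, so the degree of integration is $o(n)$ (Theorem~\ref{thm:grid}). This happens even in games that have an equilibrium with degree of integration $n$.

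The proof does not construct stable regions, as the earlier analyses do. Its starting point is that the fraction of red neighbors of a node can drift only at a bounded speed. If these fractions did not spread out at nearly full speed, they would be crowded together. A small change in one of them would then change its rank considerably, and ranks determine who can swap with whom. We show that this feedback would make a district more sensitive to its initial composition than the Cauchy--Schwarz inequality allows. Hence the process attains nearly full speed early on. Two differential inequalities show that it does not slow down afterwards, and a stability argument completes the proof.

\subsection{Further Related Work}
On the ring with $\rho=\tau=1/2$, \citet{BIKK12} showed that the final monochromatic runs have length polynomial in $w$. \citet{BEL14,BEL15} treated other thresholds and proportions. For $\tau>1/2$ they proved that the ring eventually splits into two blocks, but their process allows swaps that leave both agents indifferent, which are not moves of the game. \citet{Y98} and \citet{Z04} obtained segregation in the long run for agents who occasionally make harmful moves. \citet{BFKM21} showed that one round of flips on a random geometric graph makes a fraction $1/2+\Omega(1)$ of the edges monochromatic in expectation. For the existence, complexity and welfare of equilibria in Schelling games, see also \citet{EGISV19}, \citet{BBLM20}, \citet{BSV21} and \citet{KBFN21}.

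Several of our tools come from elsewhere. \citet{HS20} described the early phase of the flip process by a differential equation driven by the initial fluctuations, and we use the same time scale. Our condition on districts is a large-degree version of hyperfiniteness \citep{E07}. We also use the antichain argument of \citet{E45}, the usual bound on the total influence of a monotone function \citep{OD14}, and Maurey's sampling argument \citep{P81}.

\section{Preliminaries}
A {\em swap game} consists of a simple $\Delta$-regular graph $G=(V,E)$ on $n$ nodes, called the {\em topology}, $\rho n$ red agents, $(1-\rho)n$ blue agents, and a {\em threshold} $\tau\in(0,1]$. An {\em assignment} places one agent on each node. We identify it with the vector $\sigma\in\{0,1\}^V$ that indicates the red nodes. If a fraction $s$ of the neighbors of an agent have her color, her {\em utility} is $\min\{1,s/\tau\}$. Two agents {\em want to swap} if exchanging their nodes strictly increases both utilities. An assignment in which no two agents want to swap is an {\em equilibrium}.

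The {\em social welfare} $\SW(\sigma)$ is the sum of the utilities. The {\em degree of integration} $\DI(\sigma)$ is the number of agents with a neighbor of the other color. We write $\seg(\sigma)$ for the fraction of edges that are monochromatic. Note that $n\cdot\seg(\sigma)\le\SW(\sigma)\le n$.

The {\em random swap dynamics} starts from a uniformly random assignment. In each step a uniformly random pair of agents meets, and they exchange nodes if they want to swap. Ignoring idle steps, this amounts to performing a uniformly random improving swap as long as there is one.

An {\em $(\eta,M)$-partition} of $G$ is a partition of $V$ into {\em districts} of at most $M\Delta$ nodes each, such that at most $\eta|E|$ edges join different districts. Districts are used only in the analysis, and agents may swap across them.

For $g,h\in\mathbb{R}^V$ we put $\ip{g}{h}=\frac1n\sum_x g_xh_x$, $\|g\|=\ip{g}{g}^{1/2}$ and $\|g\|_1=\frac1n\sum_x|g_x|$. Scalars are identified with constant vectors, and real functions act on vectors coordinatewise. Let $K$ be the adjacency matrix of $G$ divided by $\Delta$. It is symmetric and doubly stochastic, so it increases none of the norms $\|\cdot\|_1$, $\|\cdot\|$, $\|\cdot\|_\infty$. The vector $f=K\sigma$ lists the fractions of red neighbors.

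Let $\pi_{xy}=1$ if $x$ is red, $y$ is blue and their occupants want to swap, and let $\pi_{xy}=0$ otherwise. Such a swap changes the fraction of like neighbors of each of the two agents by $f_y-f_x-K_{xy}$. Therefore,
\begin{equation}\label{eq:swap}
\pi_{xy}=\sigma_x(1-\sigma_y)\,\one\{f_y-f_x>K_{xy},\ f_x<\tau,\ f_y>1-\tau\}.
\end{equation}
Put $\Phi(\sigma)=\ip{\sigma}{K\sigma}$, so that $\seg(\sigma)=1-2\rho+2\Phi(\sigma)$. The swap increases $\Phi$ by $\frac2n(f_y-f_x-K_{xy})>0$. Hence $\seg$ never decreases and the dynamics ends in an equilibrium, as observed by \citet{CLM18}. To measure the rate at which $\Phi$ grows, we define
\begin{equation}\label{eq:Gamma}
\Gamma_\sigma(g)=\frac1{n^2}\sum_{x,y}\sigma_x(1-\sigma_y)(g_y-g_x)_+
=\int_{\mathbb R}\ip{\sigma}{\one\{g\le\theta\}}\,\ip{1-\sigma}{\one\{g>\theta\}}\,d\theta .
\end{equation}
For $\sigma,\sigma'\in\{0,1\}^V$, the triangle and Cauchy--Schwarz inequalities give
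\begin{equation}\label{eq:Lip}
|\Gamma_\sigma(g)-\Gamma_\sigma(h)|\le2\|g-h\|_1,\qquad
|\Gamma_\sigma(g)-\Gamma_{\sigma'}(g)|\le2\|\sigma-\sigma'\|\,\|g-\rho\|.
\end{equation}

\section{Social Welfare}
We first state and prove our main result. We then show that its condition on $\tau$ is sharp, and describe topologies to which it applies.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there are $\eta>0$ and $T\in\mathbb N$ such that for every $M\ge1$ there is $\Delta_0$ with the following property. Consider a swap game with $\tau\ge\max\{\rho,1-\rho\}+\eps$, $\Delta\ge\Delta_0$ and $n/\Delta\ge\Delta_0$, whose topology has an $(\eta,M)$-partition. With probability at least $1-\eps$, every assignment $\sigma$ that the random swap dynamics visits from step $Tn$ on, including the final equilibrium, satisfies
$$\seg(\sigma)\ge1-\eps\qquad\text{and}\qquad\SW(\sigma)\ge(1-\eps)n.$$
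\end{theorem}

\begin{proof}
Fix $\eps$ and $M$, and let $\eta>0$ be small in terms of $\eps$. We will choose $T$ and $\eta$ at the end, independently of $M$. It suffices to prove the conclusion for all but finitely many games in an arbitrary sequence of games with $\Delta\to\infty$ and $n/\Delta\to\infty$ that satisfy the other hypotheses. All lemmas below refer to games far enough along this sequence. Since $\tau\le1$, we have $\rho\in[\eps,1-\eps]$. Put
$$c=2\rho(1-\rho).$$
The letter $C$ denotes constants that depend only on $\eps$, and any further dependence is shown by a subscript. Terms $o(1)$ tend to zero along the sequence, uniformly over the time interval under consideration.

We work in continuous time, letting each unordered pair of agents meet at rate $1/n$. The assignment at time $t$ can be written as
$$\sigma(t)=\sigma(0)+\int_0^ta(u)\,du+m(t),\qquad a_x=\frac1n\sum_y(\pi_{yx}-\pi_{xy})\in[-1,1],$$
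where $m$ is a martingale with $m(0)=0$. Let $\xi(t)=\sigma(0)-\rho+m(t)$ and $\phi(t)=\E\,\Phi(\sigma(t))-\rho^2$.

\begin{lemma}\label{lem:basic}
For $0\le u\le t\le\eps/2$, the following hold.
\begin{itemize}
\item[(i)] $\E\|Km(t)\|^2\le t/\Delta$, \ $\E\|K\xi(t)\|^2\le1/\Delta$, \ and \ $\E\ip{\xi(t)}{K\xi(t)}\le0$.
\item[(ii)] $\E\|\sigma(t)-\sigma(u)\|^2=\E\|\sigma(t)-\sigma(u)\|_1\le t$.
\item[(iii)] The expected fraction of nodes with $f_x(t)\notin(1-\tau,\tau)$ is at most $C/\Delta$.
\item[(iv)] $\phi(0)=-\rho(1-\rho)/(n-1)$ \ and \ $\phi'(t)\ge2\,\E\,\Gamma_{\sigma(t)}(f(t))-C/\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct coordinates of $\sigma(0)$ have covariance $-\rho(1-\rho)/(n-1)$. This gives the value of $\phi(0)=\E\ip{\xi(0)}{K\xi(0)}$ and the bound $\E\|K\xi(0)\|^2\le1/(4\Delta)$. The expectation of a quadratic form of $m$ or $\xi$ changes by the expected sum of its values on the jumps. The expected number of jumps up to time $t$ is at most $nt/2$, and a jump $j=\one_y-\one_x$ has $\|Kj\|^2\le2/(n\Delta)$ and $\ip{j}{Kj}\le0$. This proves (i).

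Part (ii) holds because each node takes part in meetings at rate less than $1$. Since $\|f(t)-\rho-K\xi(t)\|_\infty\le t\le\eps/2$, a node as in (iii) has $|(K\xi(t))_x|\ge\eps/2$. So (iii) follows from (i). Finally, $\phi'(t)=\frac{2}{n^2}\E\sum_{x,y}\pi_{xy}(f_y-f_x-K_{xy})$, and (iv) follows from \eqref{eq:swap}, (iii) and $\sum_{x,y}K_{xy}=n$.
\end{proof}

\noindent{\bf Stage 1: Times of order $\Delta^{-1/2}$.}
We will show that $\phi(t)$ nearly reaches $c^2t^2/12$ at some early time $t$. This is the only stage that uses the districts. Rescale time by $s=t\sqrt\Delta$, and let $s$ range over $[0,S]$, where
$$S=\exp\big((1+\log M)/\eta\big).$$

We first study a smooth reference system. Let $\omega\in\{0,1\}^V$ have independent coordinates with mean $\rho$. Let $Y$ be a uniformly random node, and let $U,U'$ have density $e^{-|u|/\alpha}/(2\alpha)$, where $\alpha=\Delta^{-1/4}$. All these variables are independent. Define $Z(s)=Z(s;\omega)\in\mathbb R^V$ by
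\begin{equation}\label{eq:ref}
Z(0)=\sqrt\Delta\,K(\omega-\rho),\qquad
\frac{dZ}{ds}=cK\big(H_s(Z)-\tfrac12\big),\qquad
H_s(z)=\Pr[Z_Y(s)+U+U'\le z].
\end{equation}
Taken over all $\omega$ together, this is a finite system of differential equations with a bounded Lipschitz right-hand side, so it has a unique solution. The function $H_s$ is deterministic, and $\|Z(s)-Z(0)\|_\infty\le cs/2$. Let $p_s$ be the density of $Z_Y(s)+U$. Then
\begin{equation}\label{eq:H}
H_s'(z)=\E\,p_s(z+U)\qquad\text{and}\qquad H_s'(z+u)\ge e^{-|u|/\alpha}H_s'(z)>0.
\end{equation}
For a function $F$ of $\omega$, let $\partial_yF$ be its value with $\omega_y$ set to $1$ minus its value with $\omega_y$ set to $0$. Then
\begin{equation}\label{eq:parts}
\E[(\omega_y-\rho)F]=\rho(1-\rho)\,\E\,\partial_yF.
\end{equation}

\begin{lemma}\label{lem:ref}
There is a constant $L$, depending only on $\eps$, such that the following hold for $s\le S$.
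\begin{itemize}
\item[(i)] $\partial_yZ_x$ is nondecreasing in $s$, and $\partial_yZ_x(0)=\sqrt\Delta K_{xy}$.
\item[(ii)] $p_s\le L$ and $H_s'\le L$.
\item[(iii)] $\|\partial_yZ\|_\infty\le C_S/\sqrt\Delta$ and $\|\partial_yZ\|_1\le C_S\sqrt\Delta/n$.
\item[(iv)] $\E\chi_s=o(1)$, where
$$\chi_s=\sup_z\big|\ip{\omega}{\one\{Z\le z\}}-\rho H_s(z)\big|+\sup_z\big|\ip{1-\omega}{\one\{Z\le z\}}-(1-\rho)H_s(z)\big|.$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:ref},
\begin{equation}\label{eq:lin}
\frac{d}{ds}\partial_yZ_x=c\sum_vK_{xv}\,\gamma_v^y\,\partial_yZ_v,
\end{equation}
where $\gamma_v^y\ge0$ is the average of $H_s'$ between the two values of $Z_v$ being compared. This linear system has nonnegative coefficients and initial values, which proves (i).

Fix $x$, and fix $\omega$ outside the neighborhood of $x$. By (i), turning a neighbor of $x$ red raises $Z_x(s)$ by at least $\Delta^{-1/2}$. Hence the sets of red neighbors for which $Z_x(s)$ lies in a given half-open interval of length $\Delta^{-1/2}$ form an antichain. By the LYM inequality, their total probability is at most $\max_j\Pr[\mathrm{Bin}(\Delta,\rho)=j]\le C\Delta^{-1/2}$. So $Z_Y(s)$ lies in any given interval of length $\alpha$ with probability at most $C\alpha$. Summing over consecutive intervals of this length gives $p_s\le C\sum_{j\ge0}e^{-j}$. This proves (ii), and (iii) follows from \eqref{eq:lin}, (ii) and Gr\"onwall's inequality.

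For (iv), let $\psi:\mathbb R\to[0,1]$ have a Lipschitz constant that is fixed along the sequence, and put $F=\ip{\omega}{\psi(Z)}$. By (iii), $|\partial_yF|=O(\sqrt\Delta/n)$, so the Efron--Stein inequality gives $\mathrm{Var}\,F=O(\Delta/n)$. By \eqref{eq:parts} and (iii),
$$\E F=\rho\,\E\psi(Z_Y)+o(1)=\rho\int\psi\,dH_s+o(1).$$
Since $H_s$ is $L$-Lipschitz, we can squeeze the indicator of a half-line between two such functions $\psi$. We obtain $\E|\ip{\omega}{\one\{Z\le z\}}-\rho H_s(z)|=o(1)$, uniformly in $z$. For a fixed integer $N$, apply this at the points where $H_s$ equals $1/N,\dots,(N-1)/N$. By monotonicity in $z$, the first supremum has expectation at most $1/N+o(1)$. As $N$ is arbitrary, this expectation is $o(1)$. The second supremum is handled in the same way.
\end{proof}

The next lemma is the heart of the proof. Let $I_s=[-cs/2,cs/2]$ be the range of possible values of $Z_x(s)-Z_x(0)$. Let $\tv(s)$ be the total variation distance between $p_s$ and the uniform density on $I_s$.

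\begin{lemma}\label{lem:uniform}
$\displaystyle\int_1^S\tv(s)\,\frac{ds}{s}\le C\sqrt\eta\,\log S$.
\end{lemma}

\begin{proof}
Let $P(x)$ be the district of $x$. Put $Q_{xy}=K_{xy}\one\{y\in P(x)\}$ and $k_x=\sum_yQ_{xy}\le1$. The matrix $Q$ is symmetric, and $\frac1n\sum_xk_x\ge1-\eta$. We measure the sensitivity of a node to its own district by
$$J_x(s)=\frac1{\sqrt\Delta}\sum_{y\in P(x)}\partial_yZ_x(s),\qquad\text{and put}\qquad
\Lambda(s)=\frac1n\sum_{x:\,k_x>0}k_x\,\E\log J_x(s).$$
By Lemma~\ref{lem:ref}(i), $J_x(s)\ge J_x(0)=k_x$, and hence $\Lambda(1)\ge-1$. By \eqref{eq:parts} and the Cauchy--Schwarz inequality,
$$\rho(1-\rho)\,\E J_x(S)=\frac1{\sqrt\Delta}\,\E\Big[Z_x(S)\sum_{y\in P(x)}(\omega_y-\rho)\Big]\le(1+S)\sqrt M .$$
Jensen's inequality now gives
\begin{equation}\label{eq:upper}
\Lambda(S)-\Lambda(1)\le\log S+\log M+C.
\end{equation}

We next bound $\Lambda'$ from below. Put $g_x=H_s'(Z_x)$. By \eqref{eq:H} and Lemma~\ref{lem:ref}(iii), we have $\gamma_v^y\ge\exp(-C_S\Delta^{-1/4})\,g_v\ge(1-\eta)g_v$. Sum \eqref{eq:lin} over $y\in P(x)$ and drop the terms with $v\notin P(x)$, which are nonnegative. This yields $J_x'\ge(1-\eta)c\sum_vQ_{xv}g_vJ_v$. Pairing the terms $(x,v)$ and $(v,x)$ and applying the AM--GM inequality, we get
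$$\Lambda'\ge\frac{(1-\eta)c}{n}\sum_{x,v:\,Q_{xv}>0}Q_{xv}\,\E\frac{k_xg_vJ_v}{J_x}
\ge(1-\eta)c\sum_{x,v}W_{xv}\,\E\sqrt{g_xg_v},
\qquad W_{xv}=\frac{Q_{xv}\sqrt{k_xk_v}}{n}.$$
The row and column sums of $W$ are at most $1/n$. Its entries sum to at least $1-3\eta$, because $\sqrt{k_xk_v}\ge1-(1-k_x)-(1-k_v)$. H\"older's inequality, applied to $1=(g_xg_v)^{1/6}g_x^{-1/6}g_v^{-1/6}$, gives
$$(1-3\eta)^3\le\Big(\sum_{x,v}W_{xv}\,\E\sqrt{g_xg_v}\Big)\big(\E\,g_Y^{-1/2}\big)^2 .$$
By \eqref{eq:H} and Jensen's inequality, $\E\,g_Y^{-1/2}\le\E\,p_s(Z_Y+U)^{-1/2}=\int_{\mathbb R}\sqrt{p_s}$.

Let $\theta(s)=(cs)^{-1/2}\int_{I_s}\sqrt{p_s}\in(0,1]$ be the Hellinger affinity between $p_s$ and the uniform density on $I_s$. Let $\delta(z)$ be the distance from $z$ to $I_s$. The variable $\delta(Z_Y(s)+U)\le|Z_Y(0)|+|U|$ has bounded second moment, so
$$\int_{\mathbb R\setminus I_s}\sqrt{p_s}\le\Big(\int_{\mathbb R}(1+\delta)^2p_s\Big)^{1/2}\Big(\int_{\mathbb R\setminus I_s}(1+\delta)^{-2}\Big)^{1/2}\le C.$$
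Thus $\int_{\mathbb R}\sqrt{p_s}\le\sqrt{cs}\,\theta(s)+C$. Combining these bounds and using $u^{-2}\ge3-2u$ for $u>0$, we find that for $s\ge1$,
$$s\Lambda'(s)\ge\frac{1-10\eta}{(\theta(s)+C/\sqrt s)^2}\ge1+2(1-\theta(s))-\frac{C}{\sqrt s}-30\eta .$$
Integrate this against $ds/s$ over $[1,S]$ and compare with \eqref{eq:upper}. The leading terms $\log S$ cancel, and the choice of $S$ gives
$$\int_1^S(1-\theta(s))\frac{ds}{s}\le C(1+\log M+\eta\log S)\le C\eta\log S.$$
The lemma follows from the standard bound $\tv\le\sqrt{2(1-\theta)}$ and the Cauchy--Schwarz inequality.
\end{proof}

We now transfer this information to the game.

\begin{lemma}\label{lem:early}
There is a time $t_1\in[(\eta\Delta)^{-1/2},\eta]$ with $\phi(t_1)/t_1^2\ge c^2/12-C\sqrt\eta$.
\end{lemma}

\begin{proof}
Obtain $\sigma(0)$ from $\omega$ by recoloring the required number of uniformly chosen nodes of the color in surplus. Then $\sigma(0)$ is uniform, and $\E\|\sigma(0)-\omega\|_1\le n^{-1/2}$. Write $t=s/\sqrt\Delta$, $\tilde Z(s)=\sqrt\Delta(f(t)-\rho)$ and $e_x=|\tilde Z_x-Z_x|$. We claim that $\E\|e(s)\|_1=o(1)$ for $s\le S$.

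Let $\hat\pi_{xy}=\omega_x(1-\omega_y)\one\{Z_x<Z_y\}$, and define $\hat a$ from $\hat\pi$ as $a$ is defined from $\pi$. We count the pairs with $\pi_{xy}\ne\hat\pi_{xy}$. Discard the adjacent pairs, and the pairs containing a node at which $\sigma\ne\omega$ or $f\notin(1-\tau,\tau)$. By Lemma~\ref{lem:basic}, their expected fraction is $o(1)$. For any other pair, \eqref{eq:swap} shows that $\pi_{xy}\ne\hat\pi_{xy}$ implies $|Z_x-Z_y|\le2\max\{e_x,e_y\}$. For each $x$, the fraction of nodes $y$ with $|Z_x-Z_y|\le2e_x$ is at most $4Le_x+2\chi_s$. Hence,
\begin{equation}\label{eq:a1}
\E\|a-\hat a\|_1\le C\,\E\|e\|_1+o(1).
\end{equation}
Up to an error of at most $2\chi_s$, the coordinate $\hat a_x$ equals
$$(1-\omega_x)\rho H_s(Z_x)-\omega_x(1-\rho)(1-H_s(Z_x))=c\big(H_s(Z_x)-\tfrac12\big)-(\omega_x-\rho)\psi(Z_x),$$
where $\psi=\rho H_s+(1-\rho)(1-H_s)$ is $L$-Lipschitz. Put $h_x=(\omega_x-\rho)\psi(Z_x)\in[-1,1]$. By \eqref{eq:parts} and Lemma~\ref{lem:ref}(iii), $|\E h_xh_y|\le C_S/\sqrt\Delta$ for $x\ne y$. So $\E\|Kh\|^2=o(1)$, and
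\begin{equation}\label{eq:a2}
\E\big\|K\hat a-cK\big(H_s(Z)-\tfrac12\big)\big\|_1=o(1).
\end{equation}
Now,
$$\tilde Z(s)-Z(s)=\sqrt\Delta K(\sigma(0)-\omega)+\sqrt\Delta Km(t)+\int_0^sK\Big(a(u/\sqrt\Delta)-c\big(H_u(Z(u))-\tfrac12\big)\Big)du .$$
The expected $\|\cdot\|_1$-norms of the first two terms are at most $\sqrt{\Delta/n}$ and $\sqrt t$, and both are $o(1)$. The claim follows from \eqref{eq:a1}, \eqref{eq:a2} and Gr\"onwall's inequality.

By \eqref{eq:Lip} and the claim, $\sqrt\Delta\,\E\,\Gamma_\sigma(f)=\E\,\Gamma_\sigma(Z)+o(1)$. Restrict the integral in \eqref{eq:Gamma} to $I_s$, replace $\sigma$ by $\omega$, and apply Lemmas~\ref{lem:ref}(iv) and~\ref{lem:basic}(iv). This gives
$$\sqrt\Delta\,\phi'(t)\ge c\int_{I_s}H_s(1-H_s)-o(1)\ge c^2s\Big(\frac16-\tv(s)\Big)-o(1),$$
since $H_s$ is within $\tv(s)+L\alpha$ of the uniform distribution function on $I_s$. As $\Delta\phi(0)=o(1)$, integration shows that for $s_1\in[\sqrt S,S]$ and $t_1=s_1/\sqrt\Delta$,
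$$\frac{\phi(t_1)}{t_1^2}\ge\frac{c^2}{12}-\frac1S-\frac1{s_1^2}\int_1^{s_1}s\,\tv(s)\,ds-o(1).$$
By Fubini's theorem,
$$\int_{\sqrt S}^S\Big(\frac1{s_1^2}\int_1^{s_1}s\,\tv(s)\,ds\Big)\frac{ds_1}{s_1}\le\frac12\int_1^S\tv(s)\frac{ds}{s}.$$
So, by Lemma~\ref{lem:uniform}, the expression in parentheses is at most $C\sqrt\eta$ for some $s_1\in[\sqrt S,S]$. Since $S\ge1/\eta$ and $t_1=o(1)$, the lemma follows.
\end{proof}

\noindent{\bf Stage 2: Up to time $\eta$.}
The approximation above is too weak to follow the process for a constant time. Instead, we show that $\phi(t)/t^2$ is almost nondecreasing.

\begin{lemma}\label{lem:middle}
$\phi(\eta)/\eta^2\ge c^2/12-C\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $t\in[t_1,\eta]$ and $A=\int_0^ta(u)\,du$. Then $\sigma(t)-\rho=\xi(t)+A$ and $\|A\|_\infty\le t$. Since $t\ge\Delta^{-1/2}$, Lemma~\ref{lem:basic}(i) gives $\E\|f(t)-\rho\|^2\le4t^2$. The coordinates of $a(u)$ sum to zero, so
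$$\Phi(\sigma(t))-\rho^2=\ip{\xi(t)}{K\xi(t)}+\ip{K\xi(t)}{A}+\int_0^t\ip{a(u)}{f(t)}\,du .$$
For every vector $g$ we have $\ip{a(u)}{g}=n^{-2}\sum_{x,y}\pi_{xy}(u)(g_y-g_x)\le\Gamma_{\sigma(u)}(g)$. Take $g=f(t)$, and use \eqref{eq:Lip} and Lemma~\ref{lem:basic}(ii) and (iv) to get
$$\E\ip{a(u)}{f(t)}\le\E\,\Gamma_{\sigma(t)}(f(t))+4t^{3/2}\le\tfrac12\phi'(t)+4t^{3/2}+C/\Delta .$$
With Lemma~\ref{lem:basic}(i), this gives $\phi(t)\le\frac t2\phi'(t)+4t^{5/2}+Ct/\sqrt\Delta$. Equivalently,
$$\Big(\frac{\phi(t)}{t^2}\Big)'\ge-\frac{8}{\sqrt t}-\frac{C}{t^2\sqrt\Delta}.$$
The integral of the right-hand side over $[t_1,\eta]$ is at least $-C\sqrt\eta$, so Lemma~\ref{lem:early} completes the proof.
\end{proof}

\noindent{\bf Stage 3: Up to a time that does not depend on $\eta$.}
We now compare the process with the fastest possible sorting. For $q\in[0,1]$ and $t\ge0$, define $R=R(t,q)$ and $B=B(t,q)$ by
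$$\dot R=-RB,\qquad B=R+1-q-\rho,\qquad R(0,q)=\rho q,$$
where a dot denotes $\partial/\partial t$. To interpret this, think of a set of $qn$ nodes that red agents leave at every opportunity and never enter. Then $R$ is the red mass inside the set, and $B$ is the blue mass outside it. Both functions are nonnegative and smooth in $(t,q,\rho)$.

Put $\mu_t(q)=\partial_qR(t,q)$. Since $R(t,0)=0$ and $B(t,1)=0$, we have $R(t,q)=\int_0^q\mu_t$ and $\int_0^1\mu_t=\rho$. Moreover,
\begin{equation}\label{eq:mu}
\dot\mu_t=R-(R+B)\mu_t,\qquad\mu_0=\rho,\qquad\dot\mu_0=c(q-\tfrac12).
\end{equation}
Thus $\partial_q\mu_t=ct+O(t^2)$ and $\partial_q\dot\mu_t=c+O(t)$, uniformly in $q$ and $\rho$. So we can fix $t_0\in(0,\eps/2]$ and $C_0>0$, depending only on $\eps$, such that for $0<t\le t_0$ and $\lambda_t=1/t+C_0$,
\begin{equation}\label{eq:profile}
\partial_q\mu_t\ge ct/2,\qquad\partial_q(\lambda_t\mu_t-\dot\mu_t)\ge0,\qquad\|\mu_t\|^2\le\rho^2+c^2t^2/12+Ct^3.
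\end{equation}
Here, and for all functions of $q$, the norm is that of $L^2[0,1]$, and integrals without limits are over $[0,1]$. We assume that $\eta\le t_0$.

For $g\in\mathbb R^V$, let $g\up$ be the nondecreasing step function on $[0,1]$ that lists the coordinates of $g$ on intervals of length $1/n$. The next lemma says that no local average of the colors is sorted faster than $\mu_t$.

\begin{lemma}\label{lem:limit}
With probability $1-o(1)$, the following hold for all $t\le t_0$, all $h\in\mathbb R^V$ and $g=Kh$:
\begin{align}
\ip{\sigma(t)}{g}&\le\int\mu_t\,g\up+o(1)\|h\|_\infty,\label{eq:A}\\
\Gamma_{\sigma(t)}(g)&\ge\int\dot\mu_t\,g\up-o(1)\|h\|_\infty.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Fix a set $X$ of $qn$ nodes, and let $R_X(t)=\ip{\sigma(t)}{\one_X}$. The blue mass outside $X$ is $R_X+1-q-\rho$, so the drift of $R_X$ is at least $-R_X(R_X+1-q-\rho)$. Its martingale part has jumps of size at most $1/n$, and predictable quadratic variation at most $1/n$ on $[0,t_0]$. Let $\delta\in(0,1)$. By the inequalities of Freedman and Hoeffding, with probability at least $1-4e^{-\delta^2n/4}$ this martingale stays in $[-\delta,\delta]$ and $|R_X(0)-\rho q|\le\delta$. On this event, Gr\"onwall's inequality gives
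\begin{equation}\label{eq:set}
R_X(t)\ge R(t,q)-C\delta\qquad\text{for all }t\le t_0.
\end{equation}

By scaling, assume that $\|h\|_\infty=1$. Independently for each $x$, let $h'_x=\mathrm{sign}(h_x)\sqrt\Delta$ with probability $|h_x|/\sqrt\Delta$, and let $h'_x=0$ otherwise. Then $\E\|Kh-Kh'\|^2\le\Delta^{-1/2}$. By Markov's inequality, some outcome has $\|Kh-Kh'\|^2\le3\Delta^{-1/2}$ and at most $3n/\sqrt\Delta$ nonzero entries. Truncating the vectors $Kh'$ to $[-1,1]$, we obtain a deterministic family $\mathcal F\subseteq[-1,1]^V$ of size $e^{o(n)}$ that approximates every such $Kh$ within $o(1)$. All four functionals of $g$ in the lemma are Lipschitz with respect to $\|\cdot\|_1$, so it suffices to treat $g\in\mathcal F$.

By a union bound, with probability $1-o(1)$ inequality \eqref{eq:set} holds, with some $\delta=o(1)$, for all the sets $X_\theta=\{x:g_x\le\theta\}$ with $g\in\mathcal F$. Put $q_\theta=|X_\theta|/n$. Since $g=1-\int_{-1}^1\one_{X_\theta}d\theta$, we get
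$$\ip{\sigma(t)}{g}=\rho-\int_{-1}^1R_{X_\theta}(t)\,d\theta\le\rho-\int_{-1}^1R(t,q_\theta)\,d\theta+o(1)=\int\mu_t\,g\up+o(1).$$
Similarly, \eqref{eq:Gamma} gives
$$\Gamma_{\sigma(t)}(g)\ge\int_{-1}^1(RB)(t,q_\theta)\,d\theta-o(1)=-\int_{-1}^1\dot R(t,q_\theta)\,d\theta-o(1)=\int\dot\mu_t\,g\up-o(1),$$
as required.
\end{proof}

We deduce that at time $t_0$ the vector $f$ has almost the distribution of $\mu_{t_0}$, and varies little along edges.

\begin{lemma}\label{lem:sorted}
Let $\zeta=\|f(t_0)\up-\mu_{t_0}\|+\|f(t_0)-Kf(t_0)\|$. Then $\E\zeta^2\le C\sqrt\eta$.
\end{lemma}

\begin{proof}
We work on the event of Lemma~\ref{lem:limit}. All quantities below are bounded along the sequence, so its complement contributes $o(1)$ to expectations. Let $t\in[\eta,t_0]$. By \eqref{eq:profile}, the function $\psi=\lambda_t\mu_t-\dot\mu_t$ is nondecreasing. Order the nodes by $f=f(t)$, and give the $i$-th node $x$ the value $h_x=n\int_{(i-1)/n}^{i/n}\psi$. By \eqref{eq:A},
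$$\int\psi f\up=\ip{h}{f}=\ip{\sigma}{Kh}\le\int\mu_t(Kh)\up+o(1)\le\int\mu_th\up+o(1)=\int\mu_t\psi+o(1).$$
The second inequality holds because $Kh$ is a convex combination of permutations of $h$, and $g\mapsto\int\mu_tg\up$ is convex as $\mu_t$ is nondecreasing. Inequality \eqref{eq:A} also gives $\Phi\le\int\mu_tf\up+o(1)$. Together with \eqref{eq:B}, these bounds yield
$$\Gamma_\sigma(f)\ge\lambda_t\int\mu_tf\up-\int\psi f\up-o(1)\ge\int\mu_t\dot\mu_t-\lambda_t\big(\|\mu_t\|^2-\Phi\big)-o(1).$$
By Lemma~\ref{lem:basic}(iv), the deficit $D(t)=\|\mu_t\|^2-\E\,\Phi(\sigma(t))$ therefore satisfies $D'\le2\lambda_tD+o(1)$ on $[\eta,t_0]$. By Lemma~\ref{lem:middle} and \eqref{eq:profile}, $D(\eta)\le C\eta^{5/2}$. Since $\exp(2\int_\eta^{t_0}\lambda_t\,dt)\le C\eta^{-2}$, we conclude that
$$D(t_0)\le C\sqrt\eta .$$

Now take $t=t_0$ and write $\mu=\mu_{t_0}$. By \eqref{eq:A}, $\|f\|^2=\ip{\sigma}{Kf}\le\|\mu\|\|f\|+o(1)$, and so $\|f\|^2\le\|\mu\|^2+o(1)$. Hence,
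$$\|f\up-\mu\|^2=\|f\|^2+\|\mu\|^2-2\int\mu f\up\le2(\|\mu\|^2-\Phi)+o(1).$$
Next, let $g=K(\sigma+f-Kf)$, so that $\sigma-g=(I-K^2)(\sigma-f)$. The eigenvalues of $I-K^2$ lie in $[0,1]$, so $\|\sigma-g\|^2\le\|\sigma-f\|^2-\|f-Kf\|^2$. By \eqref{eq:A}, we have $2\ip{\sigma}{g}-\|g\|^2\le\|\mu\|^2+o(1)$. Thus,
$$\|f-Kf\|^2\le\big(2\ip{\sigma}{g}-\|g\|^2\big)-2\Phi+\|f\|^2\le2(\|\mu\|^2-\Phi)+o(1).$$
It follows that $\E\zeta^2\le8D(t_0)+o(1)$.
\end{proof}

\noindent{\bf Stage 4: Up to time $T$.}
From now on, many agents may become content and stop moving. We show that this does no harm: the $(1-\rho)n$ nodes with the fewest red neighbors at time $t_0$ keep losing red agents until almost none are left.

\begin{lemma}\label{lem:end}
For every fixed $T\ge1$, \ $\E[\,1-\seg(\sigma(T))\mid\sigma(t_0)\,]\le4/T+C_T\zeta^{1/3}+o(1)$.
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $\sigma(t_0)$. Put $\delta=(\zeta+1/n)^{1/3}$, which is bounded. Order the nodes by $f(t_0)$, and give the $i$-th node $x$ the label $q_x=(i-\frac12)/n$. Let
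$$X=\{x:q_x<1-\rho\},\qquad g_x=\mu_{t_0}(q_x),\qquad\cut=\frac1n\sum_{x\in X,\,y\notin X}K_{xy}.$$
Then $\|f(t_0)-g\|\le C\delta^3$, and hence $\frac1n\sum_{x,y}K_{xy}(g_x-g_y)^2=2\ip{g}{g-Kg}\le C\delta^3$. At most $\delta n+1$ nodes of $X$ have $q_x>1-\rho-\delta$. By \eqref{eq:profile}, every edge that leaves $X$ from another node has $g_y-g_x\ge ct_0\delta/2$. Therefore, $\cut\le C\delta$.

Let $\hat r(t)=\ip{\sigma(t)}{\one_X}$ be the red mass in $X$. Since $|X|=(1-\rho)n$, this is also the blue mass outside $X$. Its ideal value is $r(t)=R(t,1-\rho)=B(t,1-\rho)$, which satisfies $\dot r=-r^2$, so that $r(T)\le1/T$. At time $t_0$, the quantity $\ip{f}{\one_X}=\ip{\sigma}{K\one_X}$ is within $\zeta$ of $r$ and within $2\,\cut$ of $\hat r$. So $|\hat r(t_0)-r(t_0)|\le C\delta$.

By \eqref{eq:mu}, the function $b(t)=\mu_t(1-\rho)$ satisfies $\dot b=r(1-2b)$. It thus stays between $\rho$ and $1/2$, and in particular in $[1-\tau+\eps,\tau-\eps]$. For $t\in[t_0,T]$, define
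$$\kappa(t)=\exp\Big(-2\int_{t_0}^tr(u)\,du\Big),\qquad\bar f_x(t)=b(t)+\kappa(t)\big(g_x-b(t_0)\big).$$
Each $\bar f_x$ solves the same differential equation as $b$. For $x\in X$ and $y\notin X$, we have $\bar f_x\le b\le\bar f_y$ and $\bar f_y-\bar f_x\ge(q_y-q_x)/C_T$. Let $\nu_x=-1$ for $x\in X$ and $\nu_x=1$ otherwise. We track the one-sided errors $e_x=(\nu_x(\bar f_x-f_x))_+$.

Call a pair $(x,y)$ with $x\in X$ and $y\notin X$ {\em bad} if one of the three inequalities in \eqref{eq:swap} fails. Let $n\beta_v$ be the number of bad pairs that contain the node $v$. A nonadjacent bad pair has $e_x\ge\eps$, or $e_y\ge\eps$, or $q_y-q_x\le2C_T\max\{e_x,e_y\}$. Since the labels are equally spaced, counting these pairs gives
\begin{equation}\label{eq:bad}
\|\beta\|_1\le C_T\|e\|_1+2\Delta/n.
\end{equation}
A pair that is not bad has $\pi_{xy}=\sigma_x(1-\sigma_y)$ and $\pi_{yx}=0$. This has two consequences.

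First, the drift of $\hat r$ is within $\|\beta\|_1$ of $-\hat r^2$. Its martingale part has variance at most $T/n$, so
\begin{equation}\label{eq:r}
\E|\hat r(t)-r(t)|\le C\delta+\int_{t_0}^t\E\big(\|\beta\|_1+2|\hat r-r|\big)\,du+\sqrt{T/n}.
\end{equation}

Second, for $x\in X$, the partners inside $X$ contribute at most $(1-\sigma_x)\hat r$ to $a_x$, and the partners outside $X$ contribute at most $-\sigma_x\hat r+\beta_x$. Thus $a_x\le\hat r(1-2\sigma_x)+\beta_x$. Symmetrically, $a_y\ge\hat r(1-2\sigma_y)-\beta_y$ for $y\notin X$. So the vector $h=a-r(1-2\sigma)$ satisfies $\nu_vh_v\ge-\beta_v-|\hat r-r|$ and $|h_v|\le2$ at every node $v$. Consequently,
$$-\nu_x(Kh)_x\le(K\beta)_x+|\hat r-r|+4\sum_{v:\,\nu_v\ne\nu_x}K_{xv}.$$
Since $df=(r(1-2f)+Kh)\,dt+K\,dm$, we have
$$f(t)-\bar f(t)=\kappa(t)\big(f(t_0)-g\big)+\int_{t_0}^t\frac{\kappa(t)}{\kappa(u)}\big(Kh(u)\,du+K\,dm(u)\big).$$
The ratio in the integral is at most $1$. As in Lemma~\ref{lem:basic}, the martingale term has expected squared norm at most $T/\Delta$. Using $\cut\le C\delta$, we obtain
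\begin{equation}\label{eq:e}
\E\|e(t)\|_1\le C_T\delta+\int_{t_0}^t\E\big(\|\beta\|_1+|\hat r-r|\big)\,du+\sqrt{T/\Delta}.
\end{equation}

Add \eqref{eq:r} and \eqref{eq:e}, substitute \eqref{eq:bad}, and apply Gr\"onwall's inequality. This gives $\E\,\hat r(T)\le1/T+C_T\delta+o(1)$. The assignment $\sigma(T)$ differs from $\one_{V\setminus X}$ at $2\hat r(T)n$ nodes. Hence $1-\seg(\sigma(T))\le2\,\cut+4\hat r(T)$, and the lemma follows.
\end{proof}

By Lemmas~\ref{lem:sorted} and~\ref{lem:end} and Jensen's inequality,
$$\E[1-\seg(\sigma(T))]\le4/T+C_T\,\eta^{1/12}+o(1),$$
where $C_T$ depends only on $\eps$ and $T$. Choose first $T$ and then $\eta$ so that the right-hand side is eventually at most $\eps^2/2$. By Markov's inequality, $\seg(\sigma(T))\ge1-\eps$ with probability at least $1-\eps/2$. The number of meetings up to time $T$ is Poisson with mean $(n-1)T/2$, so it is at most $Tn$ with probability $1-o(1)$. Since $\seg$ never decreases, the theorem is proved.
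\end{proof}

The share of the majority cannot be replaced by any smaller number in Theorem~\ref{thm:main}. Below it, as long as $\log n=o(\Delta)$, the agents typically keep their initial assignment, for which $\E\,\seg=\rho^2+(1-\rho)^2-O(1/n)$.

\begin{theorem}\label{thm:below}
If $\tau\le\max\{\rho,1-\rho\}-\eps$, then the initial assignment is an equilibrium with probability at least $1-ne^{-2\eps^2\Delta}$.
\end{theorem}

\begin{proof}
By symmetry, assume that $\rho\ge1/2$. Hoeffding's inequality for sampling without replacement gives $\Pr[f_x<\tau]\le e^{-2\eps^2\Delta}$ for every node $x$. If no node has $f_x<\tau$, then no red agent can gain from a swap.
\end{proof}

Next, we verify the condition on the topology when balls grow subexponentially. This includes graphs in which the neighbors of a node are the nearby points of a lattice. The proof is the familiar ball-growing argument.

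\begin{theorem}\label{thm:growth}
Fix $\eps>0$ and a function $\gamma:\mathbb N\to[1,\infty)$ with $\gamma(j)^{1/j}\to1$. Consider a sequence of swap games with $\tau\ge\max\{\rho,1-\rho\}+\eps$, $\Delta\to\infty$ and $n/\Delta\to\infty$, in which every ball of radius $j$ has at most $\gamma(j)\Delta$ nodes, for all $j$. With probability $1-o(1)$, the random swap dynamics ends in an equilibrium $\sigma$ with $\seg(\sigma)=1-o(1)$ and $\SW(\sigma)=(1-o(1))n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, applied with arbitrarily small $\eps$, it suffices to find for each $\eta>0$ an $(\eta,M)$-partition in which $M$ depends only on $\eta$ and $\gamma$. Put $\theta=\eta/2$, and choose $j_0$ with $\theta(1+\theta)^{j_0}>\gamma(j_0+1)$.

We remove districts one at a time. Pick a remaining node $x$, and let $b_j$ be the size of the ball of radius $j$ around $x$ in the remaining graph. If $b_1\le\theta\Delta$, remove the district $\{x\}$. Otherwise, by the choice of $j_0$, there is $j\in\{1,\dots,j_0\}$ with $b_{j+1}\le(1+\theta)b_j$, and we remove the ball of radius $j$. In both cases, we cut at most $\theta\Delta$ edges per removed node. In total, at most $\theta\Delta n=\eta|E|$ edges are cut, and we can take $M=\max_{j\le j_0}\gamma(j)$.
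\end{proof}

\section{Degree of Integration}
We now turn to Schelling's original setting. For $\ell>2w$, the {\em grid} $G(d,\ell,w)$ has node set $(\mathbb Z/\ell\mathbb Z)^d$, and two distinct nodes are adjacent if their distance in the maximum norm is at most $w$. Thus $n=\ell^d$ and $\Delta=(2w+1)^d-1$.

Stability alone does not force segregation on the grid. Let $\rho=1/2$, let $\ell$ and $w$ be even, and color each node by the parity of its first coordinate. Every agent has $(w+1)(2w+1)^{d-1}-1$ neighbors of her own color and $w(2w+1)^{d-1}$ of the other. So $f_x\ge1/2\ge f_y$ for all red $x$ and blue $y$, and by \eqref{eq:swap} this is an equilibrium for every $\tau$. It has $\DI=n$ and $\seg=1/2+O(1/w)$. The dynamics selects the opposite extreme.

\begin{theorem}\label{thm:grid}
Fix $\eps>0$ and positive integers $d$ and $A$. Consider a sequence of swap games on grids $G(d,\ell,w)$ with $\tau\ge\max\{\rho,1-\rho\}+\eps$, $w\to\infty$ and $\ell/w\to\infty$. With probability $1-o(1)$, the random swap dynamics ends in an equilibrium $\sigma$ in which all but $o(n)$ agents have no agent of the other color within distance $Aw$ in the maximum norm. In particular, $\DI(\sigma)=o(n)$.
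\end{theorem}

\begin{proof}
A ball of radius $j$ in the graph has at most $(2jw+1)^d\le2j^d\Delta$ nodes. By Theorem~\ref{thm:growth}, we may therefore assume that $\sigma$ is an equilibrium with $\delta:=1-\seg(\sigma)=o(1)$. Increasing $A$ only strengthens the statement, so we may take $A$ large in terms of $d$ and $\eps$.

For $v\in\mathbb Z^d$, let $D(v)$ be the fraction of nodes $x$ with $\sigma_x\ne\sigma_{x+v}$. This function is subadditive, and its average over the box $N=\{-w,\dots,w\}^d$ is at most $\delta$. For each $u\in N$, at least $2^{-d}|N|$ vectors $v\in N$ have $u-v\in N$. Averaging $D(u)\le D(v)+D(u-v)$ over them gives $D(u)\le2^{d+1}\delta$. Hence $D(u)\le(A+1)2^{d+1}\delta$ whenever $\|u\|_\infty\le(A+1)w$.

Call a node {\em deep} if fewer than $\Delta/3$ nodes of the other color lie within distance $(A+1)w$ of it. There are $O(\Delta)$ nodes within this distance, so by Markov's inequality all but $o(n)$ nodes are deep. In particular, there are deep nodes of both colors. If $x$ is deep and $y$ is within distance $Aw$ of $x$, then $|f_y-\sigma_x|<1/3$. It thus suffices to show that no red node has $f\le1/3$ and no blue node has $f\ge2/3$. By symmetry, we prove only the first statement.

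Suppose that some red node has $f\le1/3$. Since $\sigma$ is an equilibrium and $\tau>1/2$, \eqref{eq:swap} shows that for large $w$ every blue node $y$ satisfies
\begin{equation}\label{eq:blue}
f_y\le\max\{1/3+1/\Delta,\ 1-\tau\}\le1/2-\min\{\eps,1/7\}.
\end{equation}
Take a deep red node. All nodes within distance $Aw$ of it have $f>2/3$, so they are red by \eqref{eq:blue}. Extend $\sigma$ periodically to $\mathbb Z^d$, with this node at the origin, and let $y$ be a blue point of smallest Euclidean norm $|y|$. Then $|y|>Aw$.

If $v\in N$ and $v\cdot y/|y|<-dw/(2A)$, then $|y+v|<|y|$, and so $y+v$ is red. Some coordinate of $y/|y|$ is at least $d^{-1/2}$ in absolute value. Fixing the other coordinates of $v$, we see that the fraction of $v\in N$ with $|v\cdot y|/|y|\le dw/(2A)$ is at most $(d^{3/2}w/A+1)/(2w+1)$. Since $N=-N$, it follows that
$$f_y\ge\frac12-\frac{d^{3/2}}{4A}-\frac1{4w}.$$
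For large $A$ and $w$, this contradicts \eqref{eq:blue}.
\end{proof}

\section{Conclusions and Open Problems}
We have shown that strategic agents who start from a random assignment sort themselves almost perfectly, provided that their threshold exceeds the share of the majority and the topology consists of many weakly linked districts. The equilibrium they select is nearly the best possible for social welfare and, on grids, nearly the worst possible for integration.

Our results are asymptotic. The value of $\Delta_0$ that the proof provides is very large, and we say nothing about small neighborhoods, such as the eight cells around a square. It would be valuable to have realistic rates, and to determine the width of the final regions on the grid.

Two extensions seem to need new ideas. With three or more types, the reference system of Stage~1 is no longer monotone in the initial assignment. On irregular topologies, the dynamics need not have an equilibrium to converge to \citep{AEGV19}, though one can still ask whether it becomes segregated and stays so for a long time. The same question is open for jump games.

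\begin{thebibliography}{99}
\small

\bibitem[Agarwal et~al.(2019)]{AEGV19}
A.~Agarwal, E.~Elkind, J.~Gan, and A.~A. Voudouris. Swap stability in Schelling games on graphs. arXiv:1909.02421, 2019.

\bibitem[Barmpalias et~al.(2014)]{BEL14}
G.~Barmpalias, R.~Elwes, and A.~Lewis-Pye. Digital morphogenesis via Schelling segregation. In {\em FOCS}, 2014.

\bibitem[Barmpalias et~al.(2015)]{BEL15}
G.~Barmpalias, R.~Elwes, and A.~Lewis-Pye. Minority population in the one-dimensional Schelling model of segregation. arXiv:1508.02497, 2015.

\bibitem[Barmpalias et~al.(2016)]{BEL16}
G.~Barmpalias, R.~Elwes, and A.~Lewis-Pye. Unperturbed Schelling segregation in two or three dimensions. {\em Journal of Statistical Physics}, 2016. arXiv:1504.03809.

\bibitem[Bil\`o et~al.(2020)]{BBLM20}
D.~Bil\`o, V.~Bil\`o, P.~Lenzner, and L.~Molitor. Topological influence and locality in swap Schelling games. arXiv:2005.02752, 2020.

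\bibitem[Bl\"asius et~al.(2021)]{BFKM21}
T.~Bl\"asius, T.~Friedrich, M.~S. Krejca, and L.~Molitor. The flip Schelling process on random geometric and Erd\H{o}s--R\'enyi graphs. arXiv:2102.09856, 2021.

\bibitem[Brandt et~al.(2012)]{BIKK12}
C.~Brandt, N.~Immorlica, G.~Kamath, and R.~Kleinberg. An analysis of one-dimensional Schelling segregation. In {\em STOC}, 2012.

\bibitem[Bullinger et~al.(2021)]{BSV21}
M.~Bullinger, W.~Suksompong, and A.~A. Voudouris. Welfare guarantees in Schelling segregation. {\em Journal of Artificial Intelligence Research}, 71:143--174, 2021.

\bibitem[Chauhan et~al.(2018)]{CLM18}
A.~Chauhan, P.~Lenzner, and L.~Molitor. Schelling segregation with strategic agents. In {\em SAGT}, 2018.

\bibitem[Echzell et~al.(2019)]{E19}
H.~Echzell, T.~Friedrich, P.~Lenzner, L.~Molitor, M.~Pappik, F.~Sch\"one, F.~Sommer, and D.~Stangl. Convergence and hardness of strategic Schelling segregation. In {\em WINE}, 2019.

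\bibitem[Elek(2007)]{E07}
G.~Elek. The combinatorial cost. {\em L'Enseignement Math\'ematique}, 53, 2007.

\bibitem[Elkind et~al.(2019)]{EGISV19}
E.~Elkind, J.~Gan, A.~Igarashi, W.~Suksompong, and A.~A. Voudouris. Schelling games on graphs. In {\em IJCAI}, 2019.

\bibitem[Erd\H{o}s(1945)]{E45}
P.~Erd\H{o}s. On a lemma of Littlewood and Offord. {\em Bulletin of the American Mathematical Society}, 51:898--902, 1945.

\bibitem[Holden and Sheffield(2020)]{HS20}
N.~Holden and S.~Sheffield. Scaling limits of the Schelling model. {\em Probability Theory and Related Fields}, 2020. arXiv:1802.03346.

\bibitem[Immorlica et~al.(2017)]{IKLZ17}
N.~Immorlica, R.~Kleinberg, B.~Lucier, and M.~Zadimoghaddam. Exponential segregation in a two-dimensional Schelling model with tolerant individuals. In {\em SODA}, 2017.

\bibitem[Kreisel et~al.(2021)]{KBFN21}
L.~Kreisel, N.~Boehmer, V.~Froese, and R.~Niedermeier. Equilibria in Schelling games: computational hardness and robustness. arXiv:2105.06561, 2021.

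\bibitem[O'Donnell(2014)]{OD14}
R.~O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Omidvar and Franceschetti(2018)]{OF18}
H.~Omidvar and M.~Franceschetti. Self-organized segregation on the grid. {\em Journal of Statistical Physics}, 2018. arXiv:1705.08586.

\bibitem[Pisier(1981)]{P81}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. {\em S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.

\bibitem[Schelling(1969)]{S69}
T.~C. Schelling. Models of segregation. {\em American Economic Review}, 59(2):488--493, 1969.

\bibitem[Schelling(1971)]{S71}
T.~C. Schelling. Dynamic models of segregation. {\em Journal of Mathematical Sociology}, 1(2):143--186, 1971.

\bibitem[Young(1998)]{Y98}
H.~P. Young. {\em Individual Strategy and Social Structure}. Princeton University Press, 1998.

\bibitem[Zhang(2004)]{Z04}
J.~Zhang. A dynamic model of residential segregation. {\em Journal of Mathematical Sociology}, 28(3):147--170, 2004.

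\end{thebibliography}

\end{document}
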